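\documentclass[preprint,aps,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{On the scope of unconventional thermo-statistics: an area law,
its optimality, and illustrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Statistics built on nonstandard informational entropies and escort
probabilities have been proposed as a remedy for an insufficient
description of a many-body system. We determine how far the remedy can
go. For arbitrary finite-range constraints on any $n$ sites of a lattice
of dimension $d\ge2$, every such statistical operator is bounded, at
energy densities above that of the ground state, by $\exp[O(n^{1-1/d})]$
times a superposition of Gibbs operators. The information it can gain
over Boltzmann-Gibbs statistics is at most a term of order $n^{1-1/d}$
plus one proportional to the standard deviation of the constrained
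quantity. The microcanonical and canonical entropies obey the same area
law. The bounds are explicit, hold for noncommuting interactions, and
require no translation invariance, decay of correlations or smoothness of
the boundary. The surface order is optimal, and R\'enyi statistics attains
it. As illustrations we treat the interacting R\'enyi ensemble, the
populations of fermions and bosons, and a lattice gas at phase
coexistence.
\end{abstract}

\maketitle

\section{Introduction}

More than a century ago Fisher required of a statistical description that
it be {\it sufficient}, leaving out nothing relevant \cite{fisher}.
Luzzi, Vasconcellos and Ramos \cite{lvr} took this criterion, together
with that of efficiency, as the key to the many alternatives to
Boltzmann-Gibbs (BG) statistics, among them those of R\'enyi,
Havrda-Charvat-Tsallis \cite{tsallis} and Sharma-Mittal. They gathered
them into one scheme, {\it Unconventional Statistical Mechanics} (USM), in
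which a nonstandard informational entropy is maximized and averages are
taken with an escort probability. Its role, in their view, is to make up
for relevant information that is out of reach, as with rough boundaries or
fractal structures. They derived heterotypical Fermi-Dirac and
Bose-Einstein distributions, and found empirically that the entropic index
of a quantum well tends to its conventional value as the inverse of the
width. Their analysis leaves open {\it how much} of the missing
information such a statistics can restore.

Several lines of work bear on this question. The {\it thermodynamic
equivalence of ensembles} of Ruelle and Lima \cite{ruelle} shows that the
microcanonical and canonical entropies of a translation-invariant system
of $n$ sites differ by $o(n)$, and Mori \cite{mori} drew the consequences
for relative entropies. {\it Finite-size equivalence} is known under
exponential decay of correlations, for which Brand\~ao and Cramer
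\cite{bc} bound the relative entropy of the two ensembles by
$O(\ln^{2d}n)$ (see also \cite{ks,be}). Tasaki \cite{tasaki} gives an
operator inequality with a polynomial factor, at energies tuned to each
temperature, which need not cover a coexistence region. Inside such a
region the {\it convex intruder} of the entropy is expected to be of
surface order \cite{gross}, and large deviations of that order are proved
for Ising and Potts models \cite{schonmann}. For the {\it R\'enyi
ensemble}, Giudice {\it et al.} \cite{giudice} argue for equivalence with
the Gibbs one from a Gaussian density of states. For {\it passive states},
Perarnau-Llobet {\it et al.} \cite{meps} give evidence that short-range
interactions make them nearly thermal. Finally, the {\it superstatistics}
of Beck and Cohen \cite{beck} postulates a superposition of Gibbs
operators, which represents exactly only the completely monotone functions
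of the energy.

Here we prove one finite-size bound that covers all the statistics of USM
and all short-range quantum lattice systems, whether disordered, critical
or phase separated. It says that these statistics reduce to
superstatistics up to a surface term, and that a surface term is all they
can add to a description with normal fluctuations in $d\ge2$. To our
knowledge the bound is new even for the microcanonical entropy. Where
correlations decay exponentially the estimates of \cite{bc,tasaki,ks} are
smaller than ours. Without such an assumption ours has the best possible
order. The derivation occupies Sect.~II, and Sect.~III contains the
illustrations and the proof of optimality.

\section{An Area Law for Unconventional Statistical Mechanics}

Consider $n$ sites with $q\ge2$ states each, either spins or lattice
fermions with parity-even couplings. In the variational method of
\cite{lvr} the basic variables $\hat P_j$ and their Lagrange multipliers
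$F_j$ enter the instantaneous (``frozen'') statistical operator only
through
\begin{equation}
K=\sum_jF_j\hat P_j=\sum_Xk_X ,\label{K}
\end{equation}
where the Hermitian operator $k_X$ acts on the set of sites $X$. The $k_X$
need not commute. Since out of equilibrium the multipliers vary in space,
we assume no homogeneity. We call the eigenvalues
$E_1\le E_2\le\dots\le E_{q^n}$ of $K$ energies, and write $\Omega(E)$ for
the number of them that do not exceed $E$. The conventional operators and
the canonical entropy are
\begin{equation}
\rho_b=\frac{e^{-bK}}{Z(b)},\qquad
S(E)=\inf_{b\ge0}\,[\ln Z(b)+bE].\label{gibbs}
\end{equation}
For $E\ge E_1$ the function $S$ is concave and nondecreasing, with
$0\le S\le n\ln q$, and below $E_1$ it is $-\infty$. Probabilities in the
state $\rho_b$ are denoted by $Q_b$.

In USM one chooses an informational entropy, which is a function of the
eigenvalues of $\rho$, and computes averages with the escort operator
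$\mathcal D=\rho^\gamma/\Tr\,\rho^\gamma$, $\gamma>0$. Suppose that $\rho$
maximizes the entropy minus $\Tr\,\mathcal DK$. A unitary rotation leaves
the entropy unchanged, so no rotation can lower $\Tr\,\mathcal DK$. Thus
$\mathcal D$ is {\it passive} \cite{pusz}: in a suitable eigenbasis of
$K$,
\begin{equation}
\mathcal D=\sum_mp_m|m\rangle\langle m|,\qquad p_1\ge p_2\ge\cdots .
\label{passive}
\end{equation}
Any nonincreasing function of $K$ has this form, for instance the R\'enyi
escort operator given by Eqs.~(15) and (18) of \cite{lvr},
\begin{equation}
\mathcal D_\alpha\propto[1+(\alpha-1)K]_+^{-\alpha/(\alpha-1)} .
\label{renyi}
\end{equation}
We shall use no property of USM other than Eq.~(\ref{passive}).

The geometry enters through a single number. Divide the system in two,
divide each part again, and continue down to single sites. Call the sets
so obtained {\it cells}. For a cell $C$ with parts $C'$ and $C''$ put
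$K_C=\sum_{X\subset C}k_X$ and $V_C=K_C-K_{C'}-K_{C''}$. Let $w_C$ be the
difference between the largest and the smallest eigenvalue of $V_C$, with
$w_C=0$ for a single site. The {\it width} of the subdivision is
\begin{equation}
W=\max_i\sum_{C\ni i}w_C .\label{W}
\end{equation}
Any subdivision may be used, and good ones are constructed at the end of
this Section.

The derivation has two steps. The first replaces $K$ by a classical system
with exactly the same spectrum. The second counts the levels of that
system.

{\it 1. The classical system.} For every cell we construct a function
$\mathcal E_C$ on $\{1,\dots,q\}^C$ whose values are the eigenvalues of
$K_C$, with their multiplicities. For a single site we list the
eigenvalues. Given $\mathcal E_{C'}$ and $\mathcal E_{C''}$, the sums
$\mathcal E_{C'}(x')+\mathcal E_{C''}(x'')$ are the eigenvalues of
$K_{C'}+K_{C''}$. We sort the configurations $x=(x',x'')$ by this sum, and
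assign to the $r$-th configuration the $r$-th eigenvalue of $K_C$. By
Weyl's inequality \cite{bhatia}, adding $V_C$ shifts the $r$-th eigenvalue
by an amount lying between the extreme eigenvalues of $V_C$. Hence
$\mathcal E_C=\mathcal E_{C'}+\mathcal E_{C''}+\xi_C$, where $\xi_C$ takes
its values in an interval of length $w_C$. Iterating, the levels of $K$
are labeled by configurations $x$ of the whole system, with energies
\begin{equation}
\mathcal E(x)=\sum_i\mathcal E_{\{i\}}(x_i)+\sum_{|C|\ge2}\xi_C(x_C).
\label{classical}
\end{equation}
This is a labeling of eigenvalues only. Nothing is assumed about the
eigenvectors.

Number the sites so that every cell is an interval. For two configurations
$x$, $y$ and $0\le j\le n$, form the hybrids
\[
z^j=(y_1,\dots,y_j,x_{j+1},\dots,x_n),\qquad
\bar z^j=(x_1,\dots,x_j,y_{j+1},\dots,y_n).
\]
A cell lying on one side of the cut contributes equally to
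$\mathcal E(z^j)+\mathcal E(\bar z^j)$ and to
$\mathcal E(x)+\mathcal E(y)$. A cell that straddles the cut contains site
$j$, and its two contributions differ by at most $2w_C$. Therefore, for
$b\ge0$,
\begin{equation}
Q_b(x)\,Q_b(y)\le e^{2bW}\,Q_b(z^j)\,Q_b(\bar z^j).\label{swap}
\end{equation}

{\it 2. The counting.} We adapt the canonical paths used to bound
relaxation times of classical spin systems \cite{paths}. Let $A$ and $B$
be sets of levels, possibly overlapping, which together contain all
levels, and let every energy in $B$ be at least $E$. For $x\in A$ and
$y\in B$, let $j\ge1$ be the first index with $z^j\in B$. It exists
because $z^n=y$. Then $z^{j-1}\in A$, and
$Q_b(z^j)\le e^{-bE}/Z(b)$.

The triple $(j,z^j,\bar z^j)$ determines the pair $(x,y)$. There are $n$
values of $j$. For each of them there are at most $q|A|$ values of $z^j$,
since $z^j$ agrees outside site $j$ with a member of $A$. The weights
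$Q_b(\bar z^j)$ add up to at most one. Summing Eq.~(\ref{swap}) over
$x\in A$ and $y\in B$ thus gives
\begin{equation}
Q_b(A)\,Q_b(B)\le nq\,|A|\,\frac{e^{-b(E-2W)}}{Z(b)} .\label{count}
\end{equation}

Now take for $A$ the set $A_m$ of the first $m$ levels, and for $B$ its
complement. Suppose that $A_m$ contains all the ground states, so that
$Q_b(A_m)\to1$ as $b\to\infty$. If $m<q^n/2$ there is a $b_m>0$ with
$Q_{b_m}(A_m)=1/2$, and Eq.~(\ref{count}) yields
\begin{equation}
m\ge\frac1\kappa\,Z(b_m)\,e^{b_m(E-2W)}
\quad\text{for }E\le E_{m+1},\qquad\kappa=4nq .\label{lower}
\end{equation}
If $m\ge q^n/2$ we put $b_m=0$, and Eq.~(\ref{lower}) holds trivially for
every $E$. In the first case $Z(b)\ge e^{-bE_1}$ implies
$1/2\le q^ne^{-b_m(E_m-E_1)}$. So in both cases
\begin{equation}
b_m(E_m-E_1)\le\ln(2q^n)\le n\ln(2q).\label{bm}
\end{equation}

Three results follow. They hold for every $K$, every $n$ and every passive
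$\mathcal D$.

{\it I. For every $E\ge E_1$ the microcanonical entropy satisfies}
\begin{equation}
S(E-2W)-\ln(4nq)\le\ln\Omega(E)\le S(E).\label{I}
\end{equation}
The lower bound is Eq.~(\ref{lower}) with $m=\Omega(E)$. The upper bound
is the elementary inequality $\Omega(E)\le Z(b)e^{bE}$.

{\it II. There is a probability distribution $\nu$ of the parameter
$b\ge0$ such that, for every $u>0$,}
\begin{equation}
\Pi_u\mathcal D\le e^{\Gamma}\!\int\!d\nu(b)\,\rho_b,\qquad
\Gamma=\ln(4nq)+\frac{2W}{u}\ln(2q),\label{II}
\end{equation}
{\it where $\Pi_u$ projects on the energies $K\ge E_1+un$.}

To see this, let $U_m$ be the uniform state on $A_m$. As in \cite{meps},
write $\mathcal D=\sum_m\lambda_mU_m$ with $\lambda_m=m(p_m-p_{m+1})\ge0$,
$p_{q^n+1}=0$ and $\sum_m\lambda_m=1$. Let $E_m>E_1$. Each level of $A_m$
has Gibbs weight at least $e^{-b_mE_m}/Z(b_m)$, so Eq.~(\ref{lower}) with
$E=E_m$ gives
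\begin{equation}
U_m\le\kappa\,e^{2b_mW}\rho_{b_m}.\label{Um}
\end{equation}
Only the terms with $E_m\ge E_1+un$ survive multiplication by $\Pi_u$, and
for these $b_m\le\ln(2q)/u$ by Eq.~(\ref{bm}). Equation (\ref{II}) follows
by letting $\nu$ give weight $\lambda_m$ to $b_m$, with $b_m=0$ when
$E_m=E_1$.

Conversely, every superposition of the $\rho_b$ is passive. Up to the
factor $e^\Gamma$, the whole of USM is therefore superstatistics.

The third result concerns sufficiency. Let $\sigma$ be the actual state of
the system, shaped by any number of variables that the description omits.
The information missing from a description $\rho$ is the relative entropy
$R(\sigma\|\rho)=\Tr\,\sigma(\ln\sigma-\ln\rho)$. With
$\bar E=\Tr\,\sigma K$, the gain of $\mathcal D$ over the best Gibbs
operator is
\begin{equation}
G=\inf_{b\ge0}R(\sigma\|\rho_b)-R(\sigma\|\mathcal D)
=S(\bar E)+\Tr\,\sigma\ln\mathcal D .\label{G}
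\end{equation}
Letting the conventional description readjust each $F_j$ separately can
only reduce the gain.

{\it III. If in the state $\sigma$ the operator $K$ has mean
$\bar E=E_1+un$, $u>0$, and standard deviation $\Delta K$, then}
\begin{equation}
G\le\ln(4nq)+\frac{\ln q}{u}\left(2W+\frac{\Delta K}{2}\right).
\label{III}
\end{equation}

Indeed, since $S$ is concave, nondecreasing and nonnegative, we have
$S(E)\ge S(\bar E)[1-(\bar E-E)_+/un]$ for $E\ge E_1$. Hence for all $m$
\[
\ln m\ge S(\bar E)\left[1-\frac{(\bar E-E_m+2W)_+}{un}\right]-\ln\kappa .
\]
For $E_m-2W>E_1$ this follows from Eq.~(\ref{lower}), and otherwise the
bracket is not positive. Passivity gives $p_m\le1/m$, so
$-\Tr\,\sigma\ln\mathcal D\ge\sum_m\langle m|\sigma|m\rangle\ln m$. We
obtain Eq.~(\ref{III}) on using $S(\bar E)\le n\ln q$ and
$\langle(\bar E-K)_+\rangle_\sigma=\frac12\langle|K-\bar E|\rangle_\sigma
\le\Delta K/2$.

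Some dependence on the fluctuations is unavoidable. For the passive choice
$p_m\propto1/m$, the bound $\ln m\le S(E_m)$ gives
$G\ge S(\bar E)-\langle S(K)\rangle_\sigma-\ln(1+n\ln q)$. A gain of that
kind is already available to a superposition of temperatures.

It remains to estimate $W$. Let the sites form an {\it arbitrary} subset
of $\mathbb Z^d$, with holes and rough boundaries allowed. Measure
diameters in the maximum norm, and suppose that for some $0<\delta\le1$
\begin{equation}
\sum_{X\ni i}\|k_X\|\min\{1,\mathrm{diam}X/\ell\}\le g\,\ell^{-\delta}
\quad\text{for all sites $i$ and all $\ell\ge1$}.\label{decay}
\end{equation}
Bounded finite-range interactions satisfy this with $\delta=1$. Pair
interactions decaying as $r^{-d-\delta}$ satisfy it for $0<\delta<1$.
Single-site terms are unrestricted.

We use a standard separator argument (cf.\ \cite{mttv}). Take a cell of
$v\ge2$ sites. On each axis let $t_-$ be the least integer such that at
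least $v/4d$ sites have coordinate $\le t_-$. Let $t_+$ be the greatest
integer such that at least $v/4d$ sites have coordinate $\ge t_+$. The box
formed by the $d$ intervals $[t_-,t_+]$ contains more than $v/2$ sites. So
on some axis $\ell=t_+-t_-$ obeys $\ell+1>(v/2)^{1/d}\ge1$, whence
$\ell\ge1$ and $\ell\ge v^{1/d}/4$.

Each of the $\ell$ cuts between $t_-$ and $t_+$ leaves at least $v/4d$
sites on either side. A term $k_X$ is severed by a fraction at most
$\min\{1,\mathrm{diam}X/\ell\}$ of these cuts. By Eq.~(\ref{decay}), one
of them severs terms of total norm at most $vg\ell^{-\delta}$, and for it
$w_C\le8g\,v^{1-\delta/d}$. Along a chain of nested cells the sizes fall
at least by the factor $1-1/4d$. Summing the geometric series with the
help of $(1-x)^p\le1-px$ for $0<p\le1$, we find
\begin{equation}
W\le\frac{32\,d\,g}{1-\delta/d}\;n^{1-\delta/d}\qquad(\delta<d).
\label{Wbound}
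\end{equation}
For $d=\delta=1$ a chain contains at most $\ln n/\ln(4/3)$ divided cells,
each with $w_C\le8g$. For a finitely ramified fractal, meaning one whose
cells split into a bounded number of comparable subcells joined by a
bounded number of bounded couplings, Eq.~(\ref{W}) gives $W=O(\ln n)$
directly. Table I collects these cases.

\begin{center}
\begin{tabular}{|l|c|c|}
\multicolumn{3}{c}{Table I: Width $W$ and order of the bound $\Gamma$ at
fixed $u$}\\
\hline\hline
Constraints & Bound on $W$ & Order of $\Gamma$\\
\hline\hline
Uncoupled sites & $0$ & $\ln n$ (optimal)\\
\hline
Finite range, $d=1$ & $28\,g\ln n$ & $\ln n$ (optimal)\\
\hline
Finitely ramified fractal & $O(\ln n)$ & $\ln n$ (optimal)\\
\hline
Finite range, $d\ge2$, any shape & $64\,d\,g\,n^{1-1/d}$ &
$n^{1-1/d}$ (optimal)\\
\hline
Decay $r^{-d-\delta}$, $0<\delta<1$ & Eq.~(\ref{Wbound}) &
$n^{1-\delta/d}$\\
\hline
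\end{tabular}
\end{center}

For finite range, $d\ge2$, fixed $g/u$ and normal fluctuations
$\Delta K=O(\sqrt n)$, Eq.~(\ref{III}) becomes $G=O(n^{1-1/d})$. {\it If
the omitted information is extensive, the fraction of it that any
unconventional statistics recovers vanishes at least as fast as
$n^{-1/d}$, the inverse linear size.}

\section{Illustrative Examples}

We first specialize to R\'enyi statistics, then to the ideal quantum gases
considered in \cite{lvr}, and finally to a lattice gas for which the
surface term is reached.

\subsection{R\'enyi Statistics of an Interacting System}

For $\alpha>1$, with $1+(\alpha-1)K$ positive, Euler's integral for the
Gamma function expresses Eq.~(\ref{renyi}) exactly as a superposition of
Gibbs operators, as is well known \cite{beck}. For $0<\alpha<1$, the range
fitted to the luminescence data in \cite{lvr}, no such identity holds in
general. In this case
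\[
\mathcal D_\alpha\propto(E_c-K)_+^{\,s},\qquad
E_c=\frac1{1-\alpha}>E_1,\qquad s=\frac\alpha{1-\alpha},
\]
and we show that one temperature is enough.

For $E<E_c$ put $b(E)=s/(E_c-E)$. The function $Q_{b(E)}(K\le E)$ vanishes
for $E<E_1$ and tends to $1$ as $E\to E_c$. It is continuous from the
right, with left limit $Q_{b(E)}(K<E)$. Let $E_*$ be the infimum of the
energies at which it is at least $1/2$, and let $b=b(E_*)$. Then both
$A=\{K\le E_*\}$ and $B=\{K\ge E_*\}$ have probability at least $1/2$, and
Eq.~(\ref{count}) gives $\Omega(E_*)\ge Z(b)e^{b(E_*-2W)}/\kappa$.

From $1-t\le e^{-t}$ we have
$(E_c-K)_+^s\le(E_c-E_*)^se^{-b(K-E_*)}$. The trace of the left-hand side
is at least $(E_c-E_*)^s\,\Omega(E_*)$. Consequently
\begin{equation}
\mathcal D_\alpha\le4nq\,e^{2bW}\rho_b,\qquad
b\le\frac{s+\ln(2q^n)}{E_c-E_1}.\label{single}
\end{equation}
The bound on $b$ is the sum of $b(E_c-E_*)=s$ and
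$b(E_*-E_1)\le\ln(2q^n)$, the latter obtained as in Eq.~(\ref{bm}).

No projector appears in Eq.~(\ref{single}), and the inequality is
preserved by any subsequent evolution and measurement. Suppose that
$W=o(n)$ and that $b$ stays bounded. Then an outcome whose probability is
exponentially small in $n$ for the initial state $\rho_b$ has an
exponentially small probability for $\mathcal D_\alpha$ too, at all times.
The argument holds for any exponent $s>0$, so it also covers the ensembles
of \cite{giudice}, with no hypothesis on the density of states.

\subsection{Distribution Functions of Fermions and Bosons}

Let $K=\sum_kF_k\hat n_k$ with $M\ge2$ modes and arbitrary $F_k>0$. For
fermions, negative multipliers are included by exchanging particles and
holes. The modes now play the role of sites, $W=0$, and the ground state
is unique.

The counting can be made independent of the number of states per mode.
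Draw $x$ and $y$ independently from $Q_b$. As before,
$Q_b(A)Q_b(B)\le\sum_j\mathrm{Prob}(z^{j-1}\in A,\,z^j\in B)$. Fix the
occupations of all modes but the $j$-th, which defines a line of
configurations. The $j$-th entries of $z^{j-1}$ and $z^j$ are independent,
each with the one-mode law $\pi(l)=\pi(0)e^{-bF_jl}$.

Let $A$ have $l$ points on the line, and let $l'$ be the lowest point of
$B$ on it. For either statistics the conditional probability is at most
$l\,\pi(0)\,e^{-bF_jl'}=l\,\pi(l')$. Multiplied by the weight of the other
modes, this is at most $l\,e^{-bE}/Z(b)$. Summing over lines and over $j$
gives Eq.~(\ref{count}) with $nq$ replaced by $M$. For bosons $b_m$ always
exists, because $Q_b(A_m)\to0$ as $b\to0$. Equations (\ref{Um}) and
(\ref{single}) now give, at all energies,
\begin{equation}
\mathcal D\le4M\!\int\!d\nu(b)\,\rho_b,\qquad
\mathcal D_\alpha\le4M\rho_b\quad(0<\alpha<1).\label{ideal}
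\end{equation}

For fermions the best constant in the first inequality is asymptotically
$eM$. Put $c_M=M^M/(M-1)^{M-1}<eM$ and $\mu=(1-1/M)^M$. If
$Q_0(A_m)\ge\mu$, then $U_m\le\rho_0/\mu\le c_M\rho_0$. Otherwise choose
$b$ with $Q_b(A_m)=\mu$. Let $A^{(k)}$ be the set of configurations that
agree outside mode $k$ with a member of $A_m$. It adds to $A_m$ at most
$m$ configurations, all of energy at least $E_m$. The Loomis-Whitney
inequality for product measures \cite{finner},
$Q_b(A_m)^{M-1}\le\prod_kQ_b(A^{(k)})$, therefore gives
\[
m\,e^{-bE_m}/Z(b)\ge\mu^{(M-1)/M}-\mu=1/c_M .
\]
Thus $U_m\le c_M\rho_b$, and $\mathcal D\le c_M\int d\nu\,\rho_b$.

For the converse take $j=\lceil\log_2M\rceil$ modes with
$F_k=\epsilon<1/j$, one mode with $F_k=1$, and the rest with
$F_k=1+\epsilon$. Consider the state with a single particle, in the mode
with $F_k=1$. The uniform operator on $K\le1$ gives it weight
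$1/(2^j+1)$. As $\epsilon\to0$ its largest Gibbs weight tends to
$2^{-j}\max_zz(1+z)^{j-M}=2^{-j}/c_{M-j}$. The ratio of the two weights is
$eM[1-o(1)]$.

These inequalities control the populations
$f_k=\Tr\,\mathcal D\hat n_k$, by an argument of Csisz\'ar
\cite{csiszar}. If $\rho\le c\rho_b$, then $R(\rho\|\rho_b)\le\ln c$.
Since $\rho_b$ is a product, the relative entropies of the single modes
add up to at most $\ln c$. For fermions we apply this to each $U_m$, and
use Pinsker's inequality and convexity. For every statistics and every set
of multipliers the result is
\begin{equation}
\sum_k\left[f_k-\int\frac{d\nu(b)}{e^{bF_k}+1}\right]^2
\le\frac12\ln(eM).\label{FD}
\end{equation}
For R\'enyi statistics with $0<\alpha<1$, put
$\varphi_k=1/(e^{bF_k}\pm1)$, the upper sign referring to fermions. The
one-mode Gibbs law has the largest entropy for a given mean, so
Eq.~(\ref{ideal}) implies
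\begin{equation}
\sum_k\left[f_k\ln\frac{f_k}{\varphi_k}
\pm(1\mp f_k)\ln\frac{1\mp f_k}{1\mp\varphi_k}\right]\le\ln(4M).
\label{FDBE}
\end{equation}
Each term is nonnegative and vanishes only for $f_k=\varphi_k$.

In \cite{lvr} the populations are written as
$f_k=\bar f_k+\mathcal C_k$, with
$\bar f_k=\{[1-(1-\alpha)F_k]^{-s}\pm1\}^{-1}$, and the correlation term
$\mathcal C_k$ is regarded as small. Such factorized forms go back to
\cite{bdg}, and are known to differ from the exact integral
representations \cite{exact}. Equation (\ref{FDBE}) shows that the
difference survives in large systems. The equality $\bar f_k=\varphi_k$
requires $b=-(s/F_k)\ln[1-(1-\alpha)F_k]$, which increases strictly with
$F_k$. Suppose that two fixed values in $(0,E_c)$ are each taken by a
fixed fraction of the multipliers. By Eq.~(\ref{FDBE}) one value of $b$
describes both groups as $M\to\infty$, so $\mathcal C_k$ cannot tend to
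zero in both.

The logarithmic entries of Table I are optimal already for uncoupled
sites. Let $K=\sum_k\hat n_k$ for $n$ fermion modes, with $n$ a multiple
of $4$. The uniform operator on $K\le n/4$ gives the level $K=n/4$ a
probability of at least $2/3$. Every Gibbs operator gives it a binomial
probability $O(n^{-1/2})$. Hence the exponent in Eq.~(\ref{II}) cannot be
less than $\frac12\ln n-O(1)$ for $u=1/4$.

\subsection{Lattice Gas in a Finite Box}

We now prove that the order $n^{1-1/d}$ cannot be lowered. The mechanism
is the familiar cost of an interface \cite{schonmann}, but we need it
uniformly in the temperature. Take a cube of $n=L^d$ sites, $d\ge2$, with
$x_i\in\{0,1,2\}$. Put $\tau_i=0$ if $x_i=0$ and $\tau_i=1$ otherwise, and
let
\begin{equation}
K=N+J|\partial\tau|,\qquad N=\sum_i\tau_i .\label{gas}
\end{equation}
Here $\partial\tau$ is the set of nearest-neighbor bonds with
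$\tau_i\ne\tau_j$, and $J$ is a constant fixed below. With $\theta=1/20$
and $a=10^{-3}$, define
\[
\mathcal M=\{x:\ K\le\theta n,\ N\ge an\},\qquad
\eta=\exp(-aL^{d-1}/2).
\]
Throughout, $L$ is large. The number of configurations with $N\le tn$,
$t\le1/2$, is at most $\exp\{n[h(t)+t\ln2]\}$, where $h$ is the binary
entropy. This is less than $e^{0.24n}$ for $t=\theta$, and less than
$e^{0.009n}$ for $t=a$.

{\it The set $\mathcal M$ is typical in R\'enyi statistics.} Fix
$0<\alpha<1$, and scale the multiplier so that
$\mathcal D_\alpha\propto(\theta n-K)_+^s$. Filling
$\lfloor\theta L-J-1\rfloor$ layers next to one face produces
$2^{\theta n-O(L^{d-1})}\ge e^{0.03n}$ configurations with
$K\le\theta n-1$. The probability of $N<an$ is therefore at most
$(\theta n)^se^{-0.02n}$, and $\mathcal M$ has probability at least $1/2$.
The same holds for the uniform operator on $K\le\theta n$, which is the
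case $s=0$.

{\it The set $\mathcal M$ is rare at every temperature.} We claim that
\begin{equation}
Q_b(\mathcal M)\le4\eta\qquad\text{for all }b\ge0.\label{rare}
\end{equation}
For $b\le1/4$, the fully occupied configurations give
$Z(b)\ge2^ne^{-n/4}$, and so $Q_b(\mathcal M)\le e^{-0.2n}\le\eta$. For
$b>1/4$, the law of $\tau$ is proportional to $e^{HN}P(\tau)$. Here
$H=\ln2-b$, and $P\propto e^{-bJ|\partial\tau|}$ is the zero-field Ising
distribution, to which we apply a Peierls argument.

Call two bonds adjacent if they belong to a common unit square, and call
the connected components of $\partial\tau$ contours. A contour $\zeta$
meets every unit square in an even number of bonds. It is thus the
boundary of a set of sites $T_\zeta$, which we choose with
$|T_\zeta|\le n/2$. Flipping $\tau$ on each $T_\zeta$ in turn leaves a
constant configuration, so
\[
\min(N,n-N)\le Y\equiv\sum_\zeta|T_\zeta| .
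\]
The isoperimetric inequality of Bollob\'as and Leader \cite{bl} states
that, for a subset $T$ of the cube with $|T|\le n/2$,
$|\partial T|\ge\min_{1\le r\le d}r|T|^{1-1/r}L^{d/r-1}$. The minimum is
at least $|T|^{1-1/d}$. Hence $|T_\zeta|\le L|\zeta|$ and
$|T_\zeta|\le|\zeta|^2$.

The same flips show that a given family of contours is present with
$P$-probability at most $\prod_\zeta e^{-bJ|\zeta|}$. Each of the at most
$dn$ bonds is adjacent to fewer than $6d$ others, so there are at most
$dn(6de)^l$ possible contours of $l$ bonds. Expanding
$e^{Y/L}=\prod_\zeta[1+(e^{|T_\zeta|/L}-1)]$ and using
$e^t-1\le te^t$, we get
\[
\ln\langle e^{Y/L}\rangle_P
\le\sum_\zeta\bigl(e^{|T_\zeta|/L}-1\bigr)e^{-bJ|\zeta|}
\le dL^{d-1}\sum_{l\ge1}l^2\bigl(6d\,e^{2-J/4}\bigr)^l .
\]
We fix $J$, depending only on $d$, so that the right-hand side is at most
$aL^{d-1}/2$. By Markov's inequality the event
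$\mathcal O=\{an\le N\le(1-a)n\}$ then has $P(\mathcal O)\le\eta$.

By symmetry, each of the events $N<an$ and $N>(1-a)n$ has $P$-probability
at least $(1-\eta)/2$. Whatever the sign of $H$, on one of these two
events $e^{HN}$ is at least as large as anywhere on $\mathcal O$. Hence
$Q_b(\mathcal O)\le2\eta/(1-\eta)\le4\eta$. Since
$\mathcal M\subset\mathcal O$, Eq.~(\ref{rare}) is proved.

{\it Consequences.} On $\mathcal M$ we have $K\ge an$, while $E_1=0$.
Comparing the probabilities of $\mathcal M$ shows that, for
$\mathcal D_\alpha$, $u=a$ and any $\nu$, an inequality of the form
(\ref{II}) requires
\begin{equation}
\Gamma\ge\tfrac12aL^{d-1}-\ln8 .\label{opt1}
\end{equation}
Next let $E$ be the largest eigenvalue not exceeding $\theta n$. From
$|\mathcal M|\ge\Omega(E)/2$ and
$Q_b(\mathcal M)\ge|\mathcal M|e^{-bE}/Z(b)$ we obtain, on taking the
infimum over $b$,
\begin{equation}
S(E)-\ln\Omega(E)\ge\tfrac12aL^{d-1}-\ln8 .\label{opt2}
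\end{equation}
The left-hand side is also the gain $G$ of the uniform operator on
$K\le E$ when $\sigma$ is an eigenstate of energy $E$, for which
$\Delta K=0$. {\it The surface order is therefore attained in each of the
results I, II and III.}

\section{Concluding Remarks}

The freedom to choose an informational entropy and an escort order looks
very large, but in a many-body system its effect is small. With the basic
variables held fixed, it provides a superposition of temperatures and a
correction bounded by the cost of dividing the system. For short-range
constraints that cost is of surface order at most, however rough the
boundary, and on finitely ramified fractals it is logarithmic. An
extensive lack of sufficiency, in a state with normal fluctuations, can
then be repaired only by adding basic variables. The limit $G/n=O(1/L)$
has the same dependence on size as the empirical ``path to sufficiency''
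of \cite{lvr}, although it does not determine the entropic index fitted
there.

Our results concern sites with finitely many states, and ideal gases with
finitely many modes. They apply to the instantaneous statistical operator
and to its evolution from a given time. We have not estimated the width of
the operator with memory used in the full nonequilibrium formalism. We
have also not shown that the exponent $1-\delta/d$ for power-law
interactions is optimal, and the numerical constants are optimized only
for the ideal Fermi gas.

\end{document}
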